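\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lie}{\pounds}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sym}{\mathrm{sym}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Maximum Entropy of Dilatonic Black Holes\\ in $n$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The quasilocal first law says that a static black hole in a cavity is a
stationary point of the entropy.  We determine when it is a local maximum.  The
black hole is spherical and uncharged, the theory is any ghost-free dilaton
gravity in $n\geq4$ dimensions, and the competing initial data have no symmetry.
The answer depends on three numbers: the surface pressure of the wall, and the
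lower bounds of two explicit radial quadratic forms, one for the monopole and
one for the dipole.  If all three are positive, the black hole is a strict local
maximum in the nonlinear theory.  If one is negative, it is not a maximum.  At
positive pressure, we also show that the dipole condition follows from the
monopole condition and a thermodynamic inequality weaker than positivity of the
heat capacity.  We apply these results to the Schwarzschild--(anti-)de~Sitter
black hole and to a black hole with a Liouville potential.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Much of what is expected of quantum gravity rests on the interpretation of a
black hole as a state of thermal equilibrium.  Such a state should have more
entropy than the other states with the same extensive variables.  The first law
shows only that the entropy is stationary.  Yet when the density of states is
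approximated by the contribution of one static solution, it is assumed that no
neighbouring configuration contributes more.

The question is best posed for a system of finite size~\cite{Y86,BY93}.
Creighton and Mann~\cite{CM95} constructed the thermodynamics of such systems
for general dilaton gravity in $n$ dimensions.  They found the quasilocal
energy, the entropy of a static black hole, and the first law relating them.
They did not ask whether the entropy is maximal.  Since the dilaton potential is
arbitrary, the answer must depend on the solution, and what one needs is a
criterion.

Three kinds of result bear on this question.  The first kind assumes spherical
symmetry, as in the reduced action of Whiting and York~\cite{WY88}.  Recently,
Engelhardt and Nally~\cite{EN26} studied the Penrose inequality for spherical
data with scalar potentials.  Hao and Yu~\cite{HY26} proved, for a quadratic
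potential in anti-de~Sitter space, a sharp area bound that hairy black holes can
attain; they leave the case without symmetry open.  Rodr\'{\i}guez-Ruiz and
Becerra~\cite{RB26} split the spherical Hessian of a Skyrme black hole in a
cavity into a heat capacity term and a radial operator.

The second kind needs no symmetry, but compares the data with a black hole that
has no hair.  It includes the quasilocal Penrose inequality of Lu and
Miao~\cite{LM19}, the perturbative results of references~\cite{A15,KK23}, and
the recently announced proofs of the spacetime Penrose inequality~\cite{OA26}.

The third kind is linear perturbation theory with a general potential.  The
vector and tensor sectors are known to be stable~\cite{ABS14,JRR19}.  The scalar
sector gives a coupled system for each multipole~\cite{JRR19}, with a potential
matrix of no evident sign.  Gubser and Mitra~\cite{GM01} conjectured that the
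stability of black branes is decided by thermodynamics, and one may hope for a
related statement for compact horizons.

Here we allow hair, an arbitrary potential, any dimension $n\geq4$, and small
but finite deformations with no symmetry.  We give a criterion for the entropy
to be a local maximum that is necessary and sufficient apart from marginal
cases.  We know of no earlier result of this generality.  The main step is an
identity: the second variation in each multipole $\ell\geq2$ equals that of an
associated dipole plus a sum of squares in which the potential does not appear.

Our method draws on two traditions.  The first is the Hamiltonian form of the
first law~\cite{SW92} and its extension to second order.  Figueras, Murata, and
Reall~\cite{FMR11} used local Penrose inequalities to detect instabilities, and
Hollands and Wald~\cite{HW13} identified the second order inequality with
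positivity of the canonical energy.  The second is the study of the Hamiltonian
constraint, either by a foliation~\cite{G73,J94} or by expansion about a static
metric~\cite{BD68,BM11}.

In section~\ref{sec:action} we define the competing states, and in
section~\ref{sec:second} we compute the second variation.  The nonlinear theorem
is proved in section~\ref{sec:max}.  In section~\ref{sec:thermo} we replace its
dipole condition by a thermodynamic one.  Two examples are treated in
section~\ref{sec:examples}, and section~\ref{sec:conclusions} describes what
remains open.

\paragraph{Notation}
We write $p=n-2\geq2$.  The unit sphere $S^p$ has metric $\Omega_{AB}$ and
derivative $D_A$.  A prime is a derivative with respect to the radial
coordinate~$s$, and a subscript $\phi$ is a derivative with respect to the
dilaton.  In the quadratic forms below, terms outside an integral are evaluated
on the wall.  All fields are smooth.

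\section{The Dilaton Action and the Static Black Hole}
\label{sec:action}

The gravitational action of reference~\cite{CM95} is
\begin{equation}
  I=\int\sqrt{-g}\,\bigl(D(\varPsi)R+H(\varPsi)(\nabla\varPsi)^2
  +V(\varPsi)\bigr)\,d^n\!x .
\end{equation}
We assume only that there is no ghost:
\begin{equation}
  D>0,\qquad G=\frac{p+1}{p}\Bigl(\frac{d\log D}{d\varPsi}\Bigr)^2
  -\frac{H}{D}>0 .
\end{equation}
In terms of the metric $(2D)^{2/p}g_{ab}$ and the field
$\phi=\int\!\sqrt{G}\,d\varPsi$, the Lagrangian is
$\half R-\half(\nabla\phi)^2-U(\phi)$, with $U=-(2D)^{-n/p}V$.  We use these
variables throughout.

\subsection{The Static Solution}

The cavity is $\varSigma=[0,L]\times S^p$.  Its inner boundary $\Hor$, at $s=0$,
is the horizon.  Its outer boundary $\B$, at $s=L$, is the wall.  The static
solution has dilaton $\phi(s)$ and metric
\begin{equation}
  -N(s)^2dt^2+ds^2+r(s)^2\Omega_{AB}\,dx^Adx^B .
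\end{equation}
We take $N>0$ for $s>0$ and $N(L)=1$.  The horizon is regular and
non-degenerate, so $N$ is odd in $s$, while $r$ and $\phi$ are even.  The
temperature of the wall is $T=N'(0)/2\pi>0$.  Define
\begin{equation}
  h=r'/r,\qquad \nu=N'/N,\qquad \omega=\nu-h,\qquad \mu=Nr^p .
\end{equation}
The field equations are
\begin{gather}
  h'=h\omega-\frac{\phi'^2}{p},\qquad
  (\mu\omega)'=-\frac{(p-1)\mu}{r^2},\qquad
  (\mu\phi')'=\mu U_\phi, \label{EOM}\\
  \mathcal{U}\equiv U-\frac{p(p-1)}{2r^2}
  =\half\phi'^2-ph\nu-\half p(p-1)h^2 . \label{radial constraint}
\end{gather}

We assume throughout that the area increases outwards at the wall: $h(L)>0$.
The first of equations~\eqref{EOM} gives $(r'/N)'=-r\phi'^2/(pN)\leq0$.  Hence
$h>0$ for all $s>0$, and $h'(0)>0$.  The functions $h\omega$, $\phi'/h$, and
$\phi'/N$ are smooth on $[0,L]$.  The surface pressure of the wall, with no
reference term subtracted, is
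\begin{equation}
  P=\bigl(\nu+(p-1)h\bigr)_{s=L}.
\end{equation}

\subsection{Admissible States}

A \emph{state} is a Riemannian metric $q_{ab}$ and a function $\phi$ on
$\varSigma$.  Let $\varTheta$ be the mean curvature of a surface, taken positive
when the area increases outwards, and set
\begin{equation}
  \varrho=\half R[q]-\half|\nabla\phi|^2-U(\phi).
\end{equation}
We call a state \emph{admissible} if
\begin{enumerate}
\item[(i)] $\varrho\geq0$;
\item[(ii)] $\varTheta=0$ on $\Hor$; and
\item[(iii)] the induced metric and the dilaton on $\B$ are those of the static
  solution.
\end{enumerate}
By the Hamiltonian constraint, condition~(i) holds on every maximal slice.  The
slice may carry gravitational waves, angular momentum, dilaton momentum, and any
further matter of non-negative energy density, such as a Maxwell field.

The entropy and energy of a state are
\begin{equation}
  S=2\pi\operatorname{Area}(\Hor),\qquad E=-\int_\B\varTheta\,dA .
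\end{equation}
The first is the entropy $4\pi\int\!\sqrt{\sigma}\,D$ of reference~\cite{CM95}.
The second is the quasilocal energy of that reference, up to the factor
$(2D)^{1/p}$ and the reference term, both of which are fixed by~(iii).  We write
$S_0$ and $E_0$ for the values on the static solution.

\subsection{The First Law}

Let $\phi_\B$ and $\phi'_\B$ be the static values at the wall.  For any state,
admissible or not, define
\begin{equation}
  \F=\G[\B]-TS-\int_\varSigma N\varrho\,dv,\qquad
  \G[\B]=\int_\B\bigl(P-\varTheta-\phi'_\B(\phi-\phi_\B)\bigr)\,dA ,
  \label{F}
\end{equation}
where $N$, $T$, and $P$ keep their static values.  Vary about the static
solution.  The volume terms vanish by the field equations, and the usual
integrations by parts leave
\[
  \delta\Bigl(E-\int_\varSigma N\varrho\,dv\Bigr)
  =T\delta S-P\,\delta A+\phi'_\B\int_\B\delta\phi\,dA ,
\]
where $A$ is the area of the wall.  This is the first law.  It says that $\F$ is
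stationary under \emph{all} variations.  Therefore the second derivative
$Q[y]=d^2\F/d\epsilon^2$ along a family of states depends only on the tangent
$y=(\delta q,\delta\phi)$.  On states satisfying~(iii),
\begin{equation}
  \F-\F_0=(E-E_0)-T(S-S_0)-\int_\varSigma N\varrho\,dv . \label{F difference}
\end{equation}

We call a perturbation \emph{allowed} if $\delta\varrho=0$ and it satisfies the
linearizations of~(ii) and~(iii).  We write $\Lie_X$ for the Lie derivative of
the static state along a vector field $X$.  If $X$ vanishes on $\B$ and is
tangent to $\Hor$, we call $\Lie_X$ \emph{pure gauge}.

\section{The Second Variation}
\label{sec:second}

\subsection{Decomposition into Harmonics}

A diffeomorphism along the spheres that fixes the wall removes $q_{sA}$.  Write
$q=u^2ds^2+\sigma$, with $u=\e^a$ and $dA=r^p\e^{pc}d\Omega$, so that
$\varTheta=p\,\e^{-a}(h+c')$.  The Gauss and Riccati equations give
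\begin{gather}
  \varrho=\varrho_\sym-\frac{\Delta_\sigma u}{u}+\half(R_\sigma-\bar R)
  -\half|\hat\varTheta|^2-\half|\nabla\phi|_\sigma^2, \label{split}\\
  \varrho_\sym=-\frac{\varTheta'}{u}+\half\bar R-\frac{p+1}{2p}\,\varTheta^2
  -\frac{\phi'^2}{2u^2}-U,\qquad \bar R=\frac{p(p-1)}{r^2\e^{2c}},
  \label{rho sym}
\end{gather}
where $\hat\varTheta$ is the trace-free part of the second fundamental form of
the spheres.  On each radial line, $\varrho_\sym$ is the value of $\varrho$ for
the spherically symmetric state that has the same profile $(a,c,\phi)$.
Consequently $\F$ is the angular average of its values on these symmetric
states, plus
\begin{equation}
  \half\int_0^LN\,ds\int u\,\bigl(|\hat\varTheta|^2+|\nabla\phi|_\sigma^2
  -(R_\sigma-\bar R)\bigr)\,dA . \label{extra}
\end{equation}

Different harmonics are orthogonal for $Q$, by rotational symmetry.  The vector
and tensor harmonics have $\delta\sigma=2r^2t_{AB}$, with $t_{AB}$ trace-free,
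and they leave $a$, $c$, and $\phi$ unchanged.  At fixed area element, the
second variation of $\int R_\sigma dA$ vanishes for vector harmonics, which are
diffeomorphisms of the sphere.  It is negative for tensor
harmonics~\cite[\S4.G]{B87}.  Thus, in these sectors,
\begin{equation}
  Q\geq\int\mu\,|t'|^2\,ds\,d\Omega , \label{tensor}
\end{equation}
and $t(L)=0$ for an allowed perturbation.

Now let $Y$ be a scalar harmonic with eigenvalue $\lambda=\ell(\ell+p-1)$ and
$\int Y^2d\Omega=1$.  Put $\varLambda=(\lambda-p)/r^2$.  From here on, $a$, $c$,
$w$, and $\psi$ are first order amplitudes depending on $s$:
\begin{equation}
  \delta q=2aY\,ds^2+2r^2\Bigl(wY\Omega_{AB}
  -\frac{p}{\lambda}(c-w)D_AD_BY\Bigr)dx^Adx^B,\qquad \delta\phi=\psi Y .
\end{equation}
For $\ell=0$ we set $w=c$ and omit the term in $D_AD_BY$.  For $\ell=1$ the
amplitude $w$ drops out.  We find
\begin{gather*}
  \delta\varTheta=\eta Y,\qquad \eta=p(c'-ha),\qquad
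  \delta R_\sigma=2(p-1)\varLambda wY,\\
  \int|\delta\hat\varTheta|^2d\Omega=p(p-1)(1-p/\lambda)(c'-w')^2 .
\end{gather*}
Linearizing equations~\eqref{split} and~\eqref{rho sym}, and using
equations~\eqref{EOM}, we obtain the amplitudes
\begin{align}
  \delta\varrho&=\delta\varrho_\sym+\frac{p}{r^2}\bigl(a+(p-1)c\bigr)
  +\varLambda\bigl(a+(p-1)w\bigr), \label{lin constraint}\\
  -\delta\varrho_\sym&=\eta'+(p+1)h\eta-ph\omega a+\frac{p(p-1)}{r^2}\,c
  +\phi'\psi'+U_\phi\psi \notag\\
  &=\mu^{-1}\bigl(\mu(\eta+\phi'\psi-p\omega c)\bigr)' . \label{first integral}
\end{align}

To expand~\eqref{extra} we also need $\int(R_\sigma-\bar R)\,dA$ to second
order.  This functional is stationary, so we may take $\sigma$ to be the
pull-back of $r^2\e^{2\epsilon wY}\Omega$ by a diffeomorphism of the sphere.
Then
\[
  \int R_\sigma\,dA=(p-1)r^{p-2}\int\e^{(p-2)\epsilon wY}
  \bigl(p+(p-2)\epsilon^2w^2|DY|^2\bigr)\,d\Omega .
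\]
Subtract $(p-1)(p-2)r^{-2}\int dA$ from both this integral and $\int\bar R\,dA$.
The linear terms then disappear from each, and we find
\[
  \int(R_\sigma-\bar R)\,dA=\epsilon^2(p-1)(p-2)\,r^p
  \Bigl(\varLambda w^2+\frac{p}{r^2}\,c^2\Bigr)+O(\epsilon^3).
\]
Let $Q_\sym[a,c,\psi]$ be the value of $Q$ on the $\ell=0$ perturbation with
these amplitudes.  For $\ell\geq1$ we have shown that
\begin{gather}
  Q=Q_\sym[a,c,\psi]+\int_0^L\!\mu\Bigl(\frac{p}{r^2}J(c)+\varLambda J(w)
  +p(p-1)\Bigl(1-\frac{p}{\lambda}\Bigr)(c'-w')^2\Bigr)ds, \label{Q general}\\
  J(x)=\psi^2-2(p-1)ax-(p-1)(p-2)x^2 . \notag
\end{gather}
The dependence on the potential is contained in $Q_\sym$, which is the same for
all~$\ell$.  Notice also that
\begin{equation}
  J(x)=\psi^2+p(p-1)x^2\qquad\text{when}\qquad a+(p-1)x=0 . \label{J positive}
\end{equation}
The same combination $a+(p-1)x$ appears in the
constraint~\eqref{lin constraint}.  We shall make it vanish by a change of
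foliation.  In general the last leaf of the new foliation misses the wall, so we
first compute the effect of this mismatch.

\subsection{Displacement of the Wall}

Let $X$ have radial component $\zeta(s)Y$, with $\zeta(0)=0$ and $\zeta(L)=\xi$.
Choose its tangential part so that $q_{sA}$ remains zero.  Adding $\Lie_X$ to a
perturbation changes the amplitudes by
\begin{equation}
\begin{gathered}
  a\to a+\zeta',\qquad w\to w+h\zeta,\qquad \psi\to\psi+\phi'\zeta,\\
  c\to c+h\zeta+\frac{\lambda}{p}\int_0^s\frac{\zeta}{r^2}\,ds+c_0,\qquad
  \eta\to\eta+\Bigl(ph'+\frac{\lambda}{r^2}\Bigr)\zeta .
\end{gathered}\label{shift}
\end{equation}
The constant $c_0$ is arbitrary for $\ell\geq1$, and is zero for $\ell=0$.

Suppose that $y$ has $\delta\varrho=0$, $\psi(L)=0$, and $w(L)=w_\B$.  Take a
family of states tangent to $y$, continue it smoothly past the wall, and pull it
back by the flow of $\epsilon X$.  The entropy is unchanged.  The volume term in
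$\F$ changes by $O(\epsilon^3)$, because $\varrho=O(\epsilon^2)$.  Only $\G$
changes at second order.  By the Gauss equation, a surface moving with normal
speed $u$ changes $\G$ at the rate $\int uZ\,dA$, where
\begin{equation*}
\begin{split}
  Z&=\varrho+\half\phi_n^2+\half|\nabla\phi|_\sigma^2+U-\half R_\sigma
  -\frac{p-1}{2p}\,\varTheta^2+\half|\hat\varTheta|^2\\
  &\quad+P\varTheta-\phi'_\B\bigl(\phi_n+(\phi-\phi_\B)\varTheta\bigr)
\end{split}
\end{equation*}
and $\phi_n$ is the normal derivative.  On the static wall $Z=0$, by
equation~\eqref{radial constraint}.  To first order,
\[
  Z=\nu\,\delta\varTheta-\half\delta R_\sigma+(U_\phi-ph\phi')\,\delta\phi .
\]
Let $\eta$ be the wall amplitude after the shift.  When the surface has covered
a fraction $\tau$ of its displacement, the amplitudes of $\delta\varTheta$,
$\half\delta R_\sigma$, and $\delta\phi$ are
\[
  \eta-(1-\tau)(ph'+\lambda/r^2)\xi,\qquad
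  (p-1)\varLambda(w_\B+\tau h\xi),\qquad \tau\phi'\xi .
\]
Integrating over $\tau$, we obtain
\begin{gather}
  Q[y+\Lie_X]-Q[y]=r^p\Bigl(2\xi\bigl(\nu\eta-(p-1)\varLambda w_\B\bigr)
  -(\varLambda P+\varGamma)\xi^2\Bigr), \label{displacement}\\
  \varGamma=p\nu(h'+r^{-2})-(U_\phi-ph\phi')\phi' . \notag
\end{gather}
This holds for every $\ell\geq0$.  The same argument shows that $Q[y]$ is
unchanged if $\delta\varrho=0$ and $X$ is tangent to both boundaries.

For $\ell\geq1$, call $(a,c,w,\psi;\xi)$ a \emph{displaced perturbation} if
\begin{equation}
  \delta\varrho=0,\qquad \eta(0)=0,\qquad \psi(L)=\phi'\xi,\qquad w(L)=h\xi .
  \label{displaced}
\end{equation}
The last condition is dropped for $\ell=1$.  The shift~\eqref{shift} turns an
allowed perturbation into a displaced one.  Conversely, a shift with
$\zeta(L)=-\xi$ and a suitable $c_0$ turns a displaced perturbation into an
allowed one.  We write $Q_\ell$ for the value of $Q$ on the allowed
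perturbation.  In terms of the displaced amplitudes,
\begin{equation}
  Q_\ell=\bigl(\text{right side of~\eqref{Q general}}\bigr)
  +r^p\bigl((\varLambda P+\varGamma)\xi^2-2\nu\eta\xi\bigr). \label{Q ell}
\end{equation}

\subsection{The Monopole}

Let $y$ be an $\ell=0$ perturbation with $\delta\varrho=0$, $\eta(0)=0$,
$\psi(L)=0$, and $\delta S=0$.  For later use we let $c(L)=b$ be arbitrary.
Since $c(0)=c'(0)=0$, the shift $\zeta=-c/h$ is smooth and vanishes on the
horizon.  It sets $c=0$ and replaces $\psi$ by
\[
  \chi=\psi-\phi'c/h .
\]
Equation~\eqref{first integral} then gives $a=\phi'\chi/(ph)$.

For symmetric states with $c=0$ and dilaton $\varphi$, one integration by parts
shows that $\F$ per unit solid angle is
\[
  \int_0^L\!\mu\Bigl(\frac1u\bigl(\half\varphi'^2-ph\nu-\half p(p-1)h^2\bigr)
  +u\Bigl(U(\varphi)-\frac{p(p-1)}{2r^2}\Bigr)\Bigr)ds
\]
plus an affine function of $\varphi(L)$.  Its second variation is
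\[
  \int_0^L\!\mu\bigl(\chi'^2+U_{\phi\phi}\chi^2+2a(U_\phi\chi-\phi'\chi')
  +2\,\mathcal{U}a^2\bigr)ds
  =\int_0^L\!\mu(\chi'^2+W\chi^2)\,ds-\frac{r^p\phi'^2\chi^2}{ph},
\]
where we have integrated the term in $\chi\chi'$ by parts, and
\begin{equation}
  W=U_{\phi\phi}+\frac{4\phi'}{ph}\,U_\phi+\frac{4\phi'^2}{p^2h^2}\,\mathcal{U}.
  \label{W}
\end{equation}
This is the familiar potential for radial perturbations (cf.~\cite{BFZ11}).  We
undo the shift by equation~\eqref{displacement}, with $\varLambda=-p/r^2$,
$w_\B=b$, $\xi=-b/h$, and $\eta=\phi'^2b/h$.  The result is
\begin{gather}
  Q[y]=\int_0^L\!\mu(\chi'^2+W\chi^2)\,ds+r^pKb^2, \label{Q symmetric}\\
  h^2K=ph\Bigl(\nu\omega+\frac{p-1}{r^2}+\phi'^2\Bigr)+\nu\phi'^2
  -U_\phi\phi'-\frac{\phi'^4}{ph}. \notag
\end{gather}
The allowed monopoles with $\delta S=0$ have $b=0$.  Modulo pure gauge, they
correspond to arbitrary functions $\chi$ with $\chi(L)=0$.  We define
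\begin{equation}
  Q_0=\int_0^L\!\mu(\chi'^2+W\chi^2)\,ds,\qquad
  \gamma_0=\inf_{\chi(L)=0}\frac{Q_0}{\int\mu\chi^2ds}. \label{gamma0}
\end{equation}

We shall also need one allowed perturbation $y_S$ with $\delta S\neq0$.  Take
$\psi=0$, and take $c$ equal to $1$ near $\Hor$ and to $0$ near $\B$.  Determine
$a$ from $\mu(\eta-p\omega c)=-p\,(\mu\omega)_{s=0}$.  Near the horizon this
reads $ha=(p-1)\mu^{-1}\int_0^s\mu r^{-2}ds$, so $a$ is smooth and $\eta(0)=0$.

\subsection{The Dipole}

For $\ell=1$ we impose $a+(p-1)c=0$.  By equations~\eqref{shift}, this requires
\begin{equation}
  \zeta'+(p-1)\Bigl(h\zeta+\int_0^s\frac{\zeta}{r^2}\,ds+c_0\Bigr)
  =-\bigl(a+(p-1)c\bigr),\qquad \zeta(0)=0 . \label{dipole gauge}
\end{equation}
This regular initial value problem has one solution for each $c_0$.  The
constraint~\eqref{lin constraint} now reads $\delta\varrho_\sym=0$, so the
displaced amplitudes $(a,c,\psi)$ also solve the $\ell=0$ constraint.  Regard
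them as an $\ell=0$ perturbation, and shift with $\zeta(L)=-\xi$.  We obtain a
symmetric perturbation $y$ with $\psi(L)=0$, for which the wall value of $c$ is
\[
  b=c(L)-h\xi .
\]
Equation~\eqref{displacement} with $\ell=0$ expresses $Q_\sym[a,c,\psi]$ in
terms of $Q[y]$.  When we insert this in equation~\eqref{Q ell}, the terms in
$\eta$ and $\varGamma$ cancel, and
\begin{equation}
  Q_1=Q[y]+\int_0^L\frac{p\mu}{r^2}\bigl(\psi^2+p(p-1)c^2\bigr)ds
  +pr^{p-2}\bigl(P\xi^2+2(p-1)b\xi\bigr). \label{dipole identity}
\end{equation}

To make this explicit, choose $c_0$ so that $c(0)=0$.  Then
equation~\eqref{first integral} gives $\eta+\phi'\psi=p\omega c$, or
$(r^pc/N)'=-r^p\phi'\psi/(pN)$.  Since $\eta(0)=0$, the solution is
\begin{equation}
  c=-\frac{N}{pr^p}\int_0^s\frac{r^p\phi'}{N}\,\psi\,ds . \label{c of psi}
\end{equation}
Modulo pure gauge, the allowed dipoles are therefore described by arbitrary
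pairs $(\psi,\xi)$ with $\psi(L)=\phi'\xi$.  The form $Q_1$ is given by
equations~\eqref{dipole identity}, \eqref{c of psi}, and~\eqref{Q symmetric},
with $\chi=\psi-\phi'c/h$.  We define
\begin{equation}
  \gamma_1=\inf_{\psi(L)=\phi'\xi}\frac{Q_1}{\int\mu\psi^2ds+\xi^2}.
  \label{gamma1}
\end{equation}

\subsection{The Higher Multipoles}
\label{sec:higher}

For $\ell\geq2$ we impose $a+(p-1)w=0$.  This requires
\begin{equation}
  \zeta'+(p-1)h\zeta=-\bigl(a+(p-1)w\bigr),\qquad \zeta(0)=0,
  \label{higher gauge}
\end{equation}
which always has a unique solution.  The term in $\varLambda$ now drops out of
the constraint~\eqref{lin constraint}, and what remains is the constraint for
$\ell=1$.  Thus the same amplitudes $(a,c,\psi;\xi)$ form a displaced
\emph{dipole}.  We subtract the two instances of equation~\eqref{Q ell} and use
equation~\eqref{J positive}:
\begin{equation}
\begin{split}
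  Q_\ell=Q_1&+(\lambda-p)\biggl(\int_0^L\frac{\mu}{r^2}
  \bigl(\psi^2+p(p-1)w^2\bigr)ds+r^{p-2}P\xi^2\biggr)\\
  &+p(p-1)\Bigl(1-\frac{p}{\lambda}\Bigr)\int_0^L\!\mu\,(c'-w')^2ds .
\end{split}\label{main identity}
\end{equation}
This is the identity announced in the introduction.

In this gauge the conditions~\eqref{displaced} are the same for all $\ell\geq2$.
If $P\geq0$, the right side of equation~\eqref{main identity} is non-decreasing
in~$\ell$.  Hence \emph{the number of negative directions of $Q_\ell$, per
harmonic, is non-increasing in $\ell$ for $\ell\geq1$}.

If $P<0$, take $\xi=1$.  Choose $w$ and $\psi$ with the required wall values,
supported in a layer so thin that the large bracket in
equation~\eqref{main identity} is negative.  The constraint is then a regular
first order equation for $\eta$, which we solve with $\eta(0)=0$.  For these
amplitudes $Q_\ell\to-\infty$ as $\ell\to\infty$.

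\section{The Maximum of the Entropy}
\label{sec:max}

We can now state the main result.

\begin{theorem}\label{thm:max}
Consider a static black hole as in section~\ref{sec:action}, with $n\geq4$ and
$h(L)>0$.
\begin{enumerate}
\item[(a)] Suppose that $P$, $\gamma_0$, and $\gamma_1$ are positive.  Then, for
  some integer $k$, there is a $C^k$ neighbourhood of the static state in which
  every admissible state with $E\leq E_0$ has $S\leq S_0$.  Equality $S=S_0$
  holds only if the state is diffeomorphic to the static one.
\item[(b)] Suppose that one of $P$, $\gamma_0$, and $\gamma_1$ is negative.
  Then every $C^k$ neighbourhood of the static state contains admissible states
  with $E<E_0$ and $S>S_0$.
\end{enumerate}
\end{theorem}

Only the total energy is restricted in part~(a).  It therefore applies, in
particular, when the energy density is fixed at each point of the wall, as in
the micro-canonical ensemble of references~\cite{BY93,CM95}.

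Positivity of $Q$ does not prove~(a) at once.  The weight $\mu$ vanishes on the
horizon, and our lower bounds control fewer derivatives than appear in the cubic
terms of $\F$.  We shall overcome both difficulties by interpolation.

\subsection{Solution of the Linearized Conditions}
\label{sec:inverse}

We first show that $\delta\varrho$, $\delta\varTheta|_\Hor$, and $\delta S$ can
be prescribed arbitrarily, with the wall data held fixed.  The solution will be
linear in the prescribed values and continuous in the $C^\infty$ topology.

For a function $f$ on $\varSigma$, take
$\delta q=-2(p-1)f\,ds^2+2fr^2\Omega$ and $\delta\phi=0$.  By
equation~\eqref{lin constraint}, $\delta\varrho=\delta\varrho_\sym$.  This
equals $-pf''$ plus lower order terms with smooth coefficients, and it contains
no angular derivatives.  We solve for $f$ along each radial line, with $f=f'=0$
on the wall.

Next we add $\Lie_X$, where $X=\zeta\partial_s$ is supported near $\Hor$.  This
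leaves $\delta\varrho$ alone, and it changes $\delta\varTheta|_\Hor$ by
$\bigl(ph'(0)-r(0)^{-2}D^AD_A\bigr)\zeta$.  The operator is invertible because
$h'(0)>0$.  Finally, we adjust $\delta S$ by a multiple of~$y_S$.

\subsection{Sufficiency of the Conditions}

Suppose that~(a) is false.  Then there is a sequence of admissible states with
$E\leq E_0$ and $S\geq S_0$ that converges to the static state in $C^\infty$,
and none of them is diffeomorphic to it.

\paragraph{Coordinates}
Far enough along the sequence, the normal geodesics from the wall foliate
$\varSigma$ and meet $\Hor$ transversally.  Let the geodesic from the point $x$
have length $L\vartheta(x)$.  Give the coordinates $(s,x)$ to its point at
distance $(L-s)\vartheta(x)$ from the wall.  The states still converge in
$C^\infty$, and they now satisfy the \emph{linear} conditions
\begin{equation}
  \partial_sq_{ss}=0,\qquad q_{sA}=-\half(L-s)\,\partial_Aq_{ss}. \label{slice}
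\end{equation}
Let $y_i\neq0$ be the difference between the $i$th state and the static one.  It
satisfies equations~\eqref{slice} as well.

Any perturbation can be made to satisfy these equations by adding a unique pure
gauge term.  Indeed, the first equation fixes $X^s$, which vanishes at both
ends, and the second then fixes $X^A$, which vanishes on the wall.  This defines
a continuous linear projection $\varPi$ on smooth perturbations.  It annihilates
pure gauge terms, and $\varPi y_i=y_i$.

\paragraph{Orders of magnitude}
Set $\epsilon_i=\int N|y_i|\,dv$, using the static metric.  For a sequence of
fields $f_i$, write $f=O(\epsilon^{j-})$ if, for every $k$ and every $j'<j$, the
ratio $\|f_i\|_{C^k}/\epsilon_i^{j'}$ is bounded.  Continuous linear maps on
smooth fields preserve this property, and exponents add under multiplication.
We use the following fact.
\begin{quote}
If $f_i$ is bounded in every $C^k$, and the numbers $\int N|f_i|\,dv$ are
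$O(\epsilon^{j-})$, then $f=O(\epsilon^{j-})$.
\end{quote}
To prove it, note that $\|f\|_{C^k}\leq C\|Nf\|_{C^{k+1}}$, because $N$ has a
simple zero on $\Hor$.  The Gagliardo--Nirenberg inequality~\cite{N59} gives
\[
  \|Nf\|_{C^{k+1}}\leq C\,\|Nf\|_{L^1}^{\theta}\,\|Nf\|_{C^m}^{1-\theta},
\]
where $\theta\to1$ as $m\to\infty$.  The last factor is bounded, and the claim
follows.  The same statement holds on the wall, with no weight.  In particular,
$y=O(\epsilon^{1-})$.

\paragraph{Reduction to an allowed perturbation}
Taylor's theorem and equation~\eqref{F difference} give
\begin{equation}
  (E_0-E)+T(S-S_0)+\int N\varrho\,dv=-\half Q[y]+O(\epsilon^{3-}).
  \label{Taylor}
\end{equation}
The three terms on the left are non-negative, so each is $O(\epsilon^{2-})$.
Since $\varrho\geq0$, the fact above gives $\varrho=O(\epsilon^{2-})$.  Also
$\varTheta|_\Hor=0$.  The linearized quantities $\delta\varrho$,
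$\delta\varTheta|_\Hor$, and $\delta S$ of $y$ differ from the exact changes by
quadratic terms, so they too are $O(\epsilon^{2-})$.  By
section~\ref{sec:inverse},
\[
  y=\bar y+O(\epsilon^{2-}),
\]
where $\bar y$ is allowed and has $\delta S=0$.  Then
$Q[\bar y]=Q[y]+O(\epsilon^{3-})$, and equation~\eqref{Taylor} gives
\begin{equation}
  Q[\bar y]\leq O(\epsilon^{3-}). \label{Q small}
\end{equation}

\paragraph{Use of positivity}
Put $\bar y$ in the gauges of section~\ref{sec:second}.  We use $c=0$ for the
monopole and equation~\eqref{c of psi} for the dipole.  For $\ell\geq2$ we use
$a+(p-1)w=0$, with $c_0$ chosen so that $c(L)=w(L)$.  Call the result
$\tilde y=\bar y+\Lie_X$.  The field $X$ is tangent to $\Hor$.  Its value on the
wall is determined by the displacements $\xi$ and by the dipole amplitudes~$b$.

Both $X$ and $\tilde y$ are continuous linear functions of $\bar y$.  For
$\ell\geq2$ this is because $w$ is obtained from $\delta R_\sigma$ by inverting
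$-D^AD_A-p$, and equation~\eqref{higher gauge} does not involve~$\ell$.  Thus
$X$ and $\tilde y$ are bounded in every $C^k$.

By hypothesis, every sector makes a non-negative contribution to $Q[\bar y]$.
Equations~\eqref{tensor}, \eqref{gamma0}, \eqref{gamma1},
and~\eqref{main identity} show that a fixed multiple of $Q[\bar y]$ bounds the
sum, over all harmonics, of the following quantities:
\begin{align*}
  &\textstyle\int\mu|t'|^2 &&\text{(vector and tensor)},\\
  &\textstyle\int\mu\chi^2 &&(\ell=0),\\
  &\textstyle\int\mu\psi^2+\xi^2 &&(\ell=1),\\
  &\textstyle\int\mu\bigl(\psi^2+w^2+(c'-w')^2\bigr)+\xi^2 &&(\ell\geq2).
\end{align*}
Here we used $\lambda-p\geq p+2$ and $1-p/\lambda\geq\half$ for $\ell\geq2$.
The functions $t$ and $c-w$ vanish on the wall.  The Poincar\'e inequality
$\int\mu f^2\leq C\int\mu f'^2$, valid when $f(L)=0$, therefore bounds them as
well.

It follows from equation~\eqref{Q small} and the fact above that all of these
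fields are $O(\epsilon^{3/2-})$.  So are the remaining amplitudes, which are
given by $a=\phi'\chi/(ph)$, equation~\eqref{c of psi}, and the gauge
conditions.  Hence
\[
  \tilde y=O(\epsilon^{3/2-}),\qquad X|_\B=O(\epsilon^{3/2-}).
\]
Extend $X|_\B$ to a field $X_0$ by means of a fixed cutoff function that
vanishes near $\Hor$.  Then $\Lie_{X-X_0}$ is pure gauge, so
\[
  y=\varPi y=\varPi(\tilde y-\Lie_{X_0})+O(\epsilon^{2-})=O(\epsilon^{3/2-}).
\]
This contradicts the definition of $\epsilon_i$, and part~(a) is proved.

\subsection{Necessity of the Conditions}

Suppose that one of $P$, $\gamma_0$, and $\gamma_1$ is negative.  By
section~\ref{sec:second}, there is an allowed perturbation $y$ with $\delta S=0$
and $Q[y]<0$.  Add $\epsilon y+\epsilon^2y_2$ to the static state.  Given a
constant $\varsigma>0$, section~\ref{sec:inverse} lets us choose $y_2$ so that
\[
  \varrho=\varsigma\epsilon^2+O(\epsilon^3),\qquad
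  S-S_0=\varsigma\epsilon^2+O(\epsilon^3),\qquad
  \varTheta|_\Hor=O(\epsilon^3).
\]
Now multiply $q$ by $\e^{2f}$, where $f=O(\epsilon^3)$ is supported near $\Hor$,
vanishes on $\Hor$, and has normal derivative $-\varTheta/p$ there.  This makes
$\Hor$ exactly minimal and preserves the other two expansions.  For small
$\epsilon$ the state is admissible and has $S>S_0$.  By
equation~\eqref{F difference},
\[
  E-E_0=\epsilon^2\Bigl(\half Q[y]+\varsigma T+\varsigma\int N\,dv\Bigr)
  +O(\epsilon^3),
\]
which is negative if $\varsigma$ is small.  This proves part~(b).

\section{A Thermodynamic Criterion}
\label{sec:thermo}

The dipole condition can often be read from the equation of state.  In this
section we assume $P>0$ and $\gamma_0>0$, and we hold $\phi_\B$ fixed.

\subsection{The Family of Static Solutions}

Regular static solutions depend smoothly on the horizon radius, the horizon
value of the dilaton, and the radius of the wall.  We place each of them on
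$\varSigma$ by rescaling $s$.  Each is a stationary point of its own
functional~\eqref{F}.  Differentiate this statement along a family of solutions
whose tangent $y_1$ has $\delta\phi_\B=0$.  For every symmetric $y$ with
$\delta\varrho=0$ and $\psi(L)=0$, the bilinear form of $Q$ satisfies
\begin{equation}
  Q(y_1,y)=\delta T[y_1]\,\delta S[y]-\delta P[y_1]\,\delta A[y].
  \label{bilinear}
\end{equation}
If $y_1$ has $\delta S=\delta A=0$, then $Q[y_1]=0$.  Since $\gamma_0>0$, this
forces $\chi=0$, so the horizon value of the dilaton does not vary either.  By
the implicit function theorem, the nearby static solutions with the given
$\phi_\B$ are labelled by $S$ and $A$.  Their energy obeys $dE=T\,dS-P\,dA$.

Given a symmetric $y$ as above with $\eta(0)=0$, let $y_1$ be the static
perturbation with the same $\delta S$ and $\delta A$.  Then $y-y_1$ is an
allowed monopole with $\delta S=0$, and equation~\eqref{bilinear} gives
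\begin{equation}
  Q[y]=Q_0[y-y_1]+E_{SS}\,\delta S^2+2E_{SA}\,\delta S\,\delta A
  +E_{AA}\,\delta A^2, \label{splitting}
\end{equation}
where the subscripts are partial derivatives of $E(S,A)$.  For $\delta A=0$ this
is the analogue of the splitting in reference~\cite{RB26}.

\subsection{The Dipole and the Equation of State}

Introduce the matrix
\begin{equation}
  \mathsf{M}=\begin{pmatrix}E_{SS}&E_{SA}\\[4pt]
  E_{SA}&E_{AA}-\dfrac{(p-1)^2}{pPr^2A}\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:thermo}
Suppose that $h(L)$, $P$, and $\gamma_0$ are positive.  If $\mathsf{M}$ has a
positive eigenvalue, then $\gamma_1>0$, and the conclusion of
theorem~\ref{thm:max}(a) holds.  This is so, in particular, if the heat capacity
$T/E_{SS}$ is positive.
\end{theorem}

To prove this, insert equation~\eqref{splitting} into
equation~\eqref{dipole identity}, which holds for every choice of $c_0$.  Our
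normalization of $Y$ gives $\delta A^2=p^2r^pAb^2$.  Completing the square
in~$\xi$, we find
\begin{gather}
  Q_1=\mathsf{M}(v,v)+\mathcal{R},\qquad v=(\delta S[y],\delta A[y]),\\
  \mathcal{R}=Q_0[y-y_1]+\int_0^L\frac{p\mu}{r^2}\bigl(\psi^2+p(p-1)c^2\bigr)ds
  +pPr^{p-2}\Bigl(\xi+\frac{(p-1)b}{P}\Bigr)^2 . \notag
\end{gather}
Each term of $\mathcal{R}$ is non-negative.

Now apply the shift~\eqref{dipole gauge}, with $c_0=1$, to the zero
perturbation.  The result, $e$, has $Q_1=0$.  It has $\mathcal{R}>0$, because
$c(0)=1$.  Hence $\mathsf{M}(v_e,v_e)<0$, so $\mathsf{M}$ always has a negative
eigenvalue.  If it also has a positive one, it is positive on the line that is
$\mathsf{M}$-orthogonal to $v_e$.

Given any dipole, add the multiple of $e$ that puts $v$ on this line.  This does
not change $Q_1$.  Since $\delta S$ and $\delta A$ are non-zero multiples of
$c(0)$ and $b$, we obtain
\[
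  Q_1\geq C\Bigl(\int\mu\psi^2ds+\xi^2+c(0)^2\Bigr)
\]
with $C>0$.  Subtracting $c(0)\,e$ returns us to the gauge of
equation~\eqref{c of psi}, and it changes $\psi$ and $\xi$ by bounded multiples
of $c(0)$.  Thus $\gamma_1>0$, as claimed.

The proof shows that the hypothesis on $\mathsf{M}$ is equivalent to the single
inequality $\det\mathsf{M}<0$.

\section{Examples}
\label{sec:examples}

\subsection{Schwarzschild--(Anti-)de Sitter Black Hole}

Let the dilaton rest at a critical point of $U$ with $U_{\phi\phi}\geq0$.  Then
\[
  r'^2=1-\frac{m}{r^{p-1}}-\frac{2Ur^2}{p(p+1)},\qquad N\propto r',\qquad m>0 .
\]
Here $W=U_{\phi\phi}$, so $\gamma_0>0$.  For the dipole we have $c=0$,
$\psi(L)=0$, and $b=-h\xi$.  Using $h\omega+r^{-2}=(p+1)m/(2r^{p+1})$, we find
\begin{equation}
  Q_1=\int_0^L\!\mu\Bigl(\psi'^2+\Bigl(U_{\phi\phi}+\frac{p}{r^2}\Bigr)
  \psi^2\Bigr)ds+\frac{p(p+1)m}{2r}\,\nu\,\xi^2 .
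\end{equation}
Since $\nu>0$ implies $P>0$, the black hole is a strict local maximum of the
entropy if $N'(L)>0$.  It is not a maximum if $N'(L)<0$.  For $U\leq0$ every
cavity is of the first kind; when $U=0$ this agrees with reference~\cite{LM19}.
For $U>0$ the maximum is lost when the wall crosses the sphere on which the
lapse is greatest.

This solution also provides a check of section~\ref{sec:thermo}.  Take $n=4$,
$U=0$, a wall of unit radius, and a horizon of radius $z$.  Use the squares of
the two radii as variables in place of $S$ and $A$.  Direct differentiation of
$E$ gives
\[
  \mathsf{M}=\frac{\pi}{2(1-z)^{3/2}}
  \begin{pmatrix}(3z-2)/z^3&-1\\-1&z^2(4-3z)/(2-z)\end{pmatrix}.
\]
The determinant of the array is $-8(1-z)^2/\bigl(z(2-z)\bigr)$.  Thus
theorem~\ref{thm:thermo} applies to every cavity, although the heat capacity is
negative for $z<2/3$.

\subsection{Black Hole with a Liouville Potential}

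For $0<\alpha<1$, take
\[
  U=-\frac{p(p-1)\alpha}{2(1-\alpha)}\,\e^{-2\phi/\sqrt{p\alpha}} .
\]
Let $d=p-1+\alpha$ and $z=(r(0)/r)^d$.  Equations~\eqref{EOM}
and~\eqref{radial constraint} are solved by
\begin{equation}
  \phi=\sqrt{p\alpha}\,\log r,\qquad
  r'^2=\frac{(p-1)(1-z)}{(1-\alpha)d},\qquad N\propto r^\alpha r' .
\end{equation}
These are uncharged black holes of the type found by Chan, Horne, and
Mann~\cite{CHM95}.  They are neither asymptotically flat nor asymptotically
anti-de~Sitter, and their hair need not be weak.  Both $h$ and $P$ are positive.

At fixed wall data, $E$ is a positive multiple of $-\sqrt{1-z_\B}$, and
$z_\B\propto S^{d/p}$.  The heat capacity is therefore positive exactly when
\begin{equation}
  z_\B>z_c\equiv\frac{2(1-\alpha)}{p+1-\alpha}. \label{range}
\end{equation}
Equation~\eqref{W} gives $W=-2(p-1)/r^2$, so $Q_0$ is a positive multiple of
\[
  \int_{z_\B}^1\Bigl((1-z)\chi_z^2-\frac{2(1-\alpha)}{z^2d}\,\chi^2\Bigr)dz .
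\]
In the range~\eqref{range}, the function $z-z_c$ is positive, and the operator
$-\partial_z(1-z)\partial_z$ maps it to $1$.  Writing $\chi$ as a multiple of
this function, we obtain
\[
  \int_{z_\B}^1(1-z)\chi_z^2\,dz\geq\int_{z_\B}^1\frac{\chi^2}{z-z_c}\,dz .
\]
On the other hand, $(z-z_c)/z^2\leq1/(4z_c)$, so
\[
  \frac{2(1-\alpha)(z-z_c)}{z^2d}\leq\frac{p+1-\alpha}{4d}\leq\frac34 .
\]
Hence $\gamma_0>0$.  By theorem~\ref{thm:thermo}, each of these black holes that
has positive heat capacity is a strict local maximum of the entropy.  This holds
for every $\alpha$ and every $n\geq4$.

\section{Concluding Remarks}
\label{sec:conclusions}

We have strengthened the quasilocal first law of dilaton gravity to a maximum
principle.  Apart from marginal cases, the surface pressure and two radial
problems decide whether a static black hole has more entropy than all nearby
admissible states of the same energy.  The higher multipoles need not be
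examined, because equation~\eqref{main identity} bounds them by the dipole.  For
a radially stable black hole with positive pressure, positive heat capacity is
enough.  This is a counterpart, for spherical horizons and finite deformations,
of the relation between thermodynamics and stability proposed in
reference~\cite{GM01}.

The result has several limits.  It is local, and we have not estimated the size
of the neighbourhood or the integer $k$.  It compares initial data with
$\varrho\geq0$, such as maximal slices, and it makes no claim about their
evolution.  The violating states of theorem~\ref{thm:max}(b) are restricted only
in their total energy, and they may redistribute it over the wall.  Finally, the
static solution is uncharged.  A background electric field would add tangential
field energy that falls as $\ell$ grows, and our proof of the ordering of
multipoles would no longer apply.

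\end{document}
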